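\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{maincor}[thm]{Corollary}
\newtheorem{result}{Result}[section]
\newtheorem{lem}[result]{Lemma}
\newtheorem{prp}[result]{Proposition}
\newtheorem{rmk}[result]{Remark}

\title[Determining Graphs by Low-Degree Homomorphism Counts]{Optimally Determining Graphs by Low-Degree Homomorphism Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Lov\'asz, a graph $G$ is determined by the numbers of homomorphisms from all graphs $F$ to $G$. Roberson showed that this fails if the maximum degree of $F$ is bounded by a constant. We find the exact degree that is needed: for $n\ge 12$, the graphs of maximum degree at most $d$ determine every $n$-vertex graph if and only if $n\le 2^d+d$. We also obtain sharp thresholds in terms of the nullity, the VC-dimension and the maximum degree of $G$.
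\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, graphs are finite and have no loops or multiple edges. Let $\hom(F,G)$ be the number of homomorphisms from $F$ to $G$. We write $G\equiv_d H$ if $\hom(F,G)=\hom(F,H)$ for every graph $F$ of maximum degree at most $d$, and we call $G$ \emph{$d$-determined} if every graph $H$ with $G\equiv_d H$ is isomorphic to $G$.

Lov\'asz \cite{lovasz} proved that an $n$-vertex graph is determined by its homomorphism counts from graphs on at most $n$ vertices, so it is $(n-1)$-determined. Dvo\v{r}\'ak \cite{dvorak}, and later Dell, Grohe and Rattan \cite{dgr}, asked whether some constant degree is enough for all graphs. Roberson \cite{roberson} showed that it is not, by constructing graphs on $2^d+d+1$ vertices which are not $d$-determined. This leaves the question of how fast the degree has to grow with $n$. As far as we know, the bounds in the literature are the two just mentioned, one logarithmic and one linear.

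Recently there has been progress for graphs whose adjacency matrix has almost full rank. Cai and Young \cite{caiyoung} described $\equiv_d$ in terms of orbit closures, and proved that nonsingular graphs $G,H$ with $G\equiv_3H$ are isomorphic. Maehara \cite{maehara} extended this to nullity at most two, and showed that it fails for nullity three. (The \emph{nullity} of a graph is the dimension of the kernel of its adjacency matrix.)

Here we settle the question for general graphs.

\begin{thm}\label{main}
Let $n\ge 12$ and $d\ge1$. Every graph on $n$ vertices is $d$-determined if and only if $n\le 2^d+d$.
\end{thm}

\noindent Thus the degree required in Lov\'asz's theorem is either $\lceil\log_2n\rceil$ or one less. Our argument also shows that a much smaller degree is enough for many graphs. For $S\subset V(G)$, a \emph{trace on $S$} is a set of the form $N(v)\cap S$, where $N(v)$ is the neighborhood of a vertex $v$. The \emph{VC-dimension} of $G$ is the largest size of a set $S$ all of whose subsets are traces on $S$.

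\begin{thm}\label{structure}
Let $d\ge4$, and let $G$ be a graph which is not $d$-determined. Then:
\begin{enumerate}
\item[(a)] $G$ has at least $2^d+d+1$ vertices;
\item[(b)] $G$ has nullity at least $2^d-d-2$;
\item[(c)] for some set $S$ of $d+1$ vertices, the traces on $S$ include all subsets of $S$ of even size, or all subsets of odd size. In particular, $G$ has VC-dimension at least $d$ and maximum degree at least $2^{d-1}$.
\end{enumerate}
Each of these four numerical bounds is attained for every $d\ge4$.
\end{thm}

Part (b) continues the results of Cai, Young and Maehara to all larger degrees; at $d=3$ its formula gives Maehara's threshold. By part (c), Dvo\v{r}\'ak's question has a positive answer on every class of bounded VC-dimension, for instance on every proper minor-closed class. Only $G$ has to lie in the class, while the competitor $H$ is arbitrary. For planar graphs we get the best degree.

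\begin{maincor}\label{planar}
Every planar graph is $4$-determined, and some planar graph is not $3$-determined.
\end{maincor}

The extremal graphs are easy to describe. Let $I=\{1,\dots,d+1\}$. The vertices of $G_0$ are the elements of $I$ and the subsets of $I$ of even size, and each subset is joined to its elements. The graph $G_1$ is defined in the same way from the subsets of odd size. This pair is Roberson's construction applied to a star \cite{roberson}. So Theorem~\ref{structure}(a) says that his examples are as small as possible.

Section~\ref{prelim} fixes notation and outlines the proof. In Section~\ref{moments} we show that if $G\equiv_dH$ and $d\ge4$, then the vertices of both graphs can be represented by zero-one vectors, so that the two families have the same moments up to order $d$. Section~\ref{determining} deduces our theorems from three lemmas about such families, and Section~\ref{trades} proves the lemmas. In Appendix~\ref{app} we show that logarithmic degree also suffices when the counted graphs $F$ are required to be planar.

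Our method needs degree four at one point. It therefore does not decide whether all graphs on at most $11$ vertices are $3$-determined, which is the reason for the assumption $n\ge12$ in Theorem~\ref{main}.

\section{Preliminaries}\label{prelim}

Let $N$ be a finite set. A \emph{weighting} is a function $\mu:\{0,1\}^N\to\R$, and it is \emph{integral} if its values are integers. We write $\supp\mu$ for the set where $\mu\ne0$, and $\supp^+\mu$ for the set where $\mu>0$. For a polynomial $p$ on $\R^N$ we put
\[\mu[p]=\sum_z\mu(z)p(z),\qquad\text{and we let}\qquad\|\mu\|=\sum_z|\mu(z)|.\]
For $R\subset N$, let $z^R=\prod_{i\in R}z_i$. On $\{0,1\}^N$, every polynomial of degree at most $d$ is a linear combination of the monomials $z^R$ with $|R|\le d$, and every function is a polynomial.

Borrowing a word from design theory, we call $\mu$ a \emph{$d$-trade} if $\mu\neq0$ and $\mu[p]=0$ for all $p$ of degree at most $d$. Every nonzero weighting is a $(-1)$-trade.

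\begin{rmk}\label{split}
Let $\mu$ be a $d$-trade with $d\ge0$. Since $\mu[1]=0$, some coordinate $z_i$ is not constant on $\supp\mu$. Let $\mu_0,\mu_1$ be the restrictions of $\mu$ to $z_i=0$ and $z_i=1$. Then $\mu_0[p]=\mu[(1-z_i)p]$ and $\mu_1[p]=\mu[z_ip]$, so both are $(d-1)$-trades. We call this \emph{splitting} $\mu$. By induction, it gives the classical bound $|\supp\mu|\ge2^{d+1}$ (see \cite{franklpach}).
\end{rmk}

We need one fact from invariant theory. Given a list of tensors over $\R^r$, a \emph{complete contraction} is a number obtained by taking a tensor product of members of the list (with repetitions allowed), grouping all of the indices into pairs, and summing each pair over a common value in $\{1,\dots,r\}$.

\begin{prp}\label{weyl}
Let $(T_1,\dots,T_m)$ and $(T_1',\dots,T_m')$ be lists of real tensors over $\R^r$, where $T_i$ and $T_i'$ have the same order. If each complete contraction has the same value on both lists, then a single orthogonal matrix $Q\in O(r)$ carries $T_i'$ to $T_i$ for every $i$.
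\end{prp}

\noindent This is standard. The first fundamental theorem for the orthogonal group \cite{weyl} says that the complete contractions span the $O(r)$-invariant polynomials in the entries of the list. Distinct orbits are disjoint compact sets, so some polynomial is close to $0$ on one and close to $1$ on the other. Its average over $O(r)$ is an invariant which separates them.

\subsection{Outline of the argument}

Let $\beta$ be a symmetric bilinear form on a finite-dimensional real vector space. We say that vectors $(x_v)_{v\in V(G)}$ \emph{represent} $G$ if, for all $u,v\in V(G)$, the value $\beta(x_u,x_v)$ is $1$ when $uv$ is an edge and $0$ otherwise. In particular $\beta(x_v,x_v)=0$. Two families $(x_v)$ and $(y_w)$ \emph{agree to order $d$} if
\[\sum_vp(x_v)=\sum_wp(y_w)\quad\text{for every polynomial $p$ of degree at most $d$.}\]

\begin{rmk}\label{easy}
If $G$ and $H$ are represented, with the same form, by families that agree to order $d$, then $G\equiv_dH$. Indeed, $\hom(F,G)$ is the sum of $\prod_{st\in E(F)}\beta(z_s,z_t)$ as each variable $z_s$ runs through the family $(x_v)$. The product has degree at most $\deg_F(s)$ in $z_s$. So when all degrees in $F$ are at most $d$, we may switch the variables to the family $(y_w)$ one at a time without changing the sum.
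\end{rmk}

The proof has three steps.
\begin{enumerate}
\item Prove the converse of Remark~\ref{easy}, taking the $x_v$ to be the rows of the adjacency matrix of $G$.
\item Use moments of order four to show that the $y_w$ are zero-one vectors too. If $G\not\cong H$, the difference of the two families is then a $d$-trade.
\item Read off Theorem~\ref{structure} from the structure of $d$-trades.
\end{enumerate}

Step (2) is where the exponential bound comes from. Distinct families of real numbers with only $d+1$ members can agree to order $d$, whereas distinct families of zero-one vectors need $2^d$ members each, by Remark~\ref{split}. The remaining $d+1$ vertices in Theorem~\ref{structure}(a) are found in step (3). A small trade is a cube of dimension $d+1$, and each direction of the cube needs its own extra vertex, since otherwise reflecting in that direction is an isomorphism from $G$ to $H$.

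\section{Equal moments from equal counts}\label{moments}

This section carries out steps (1) and (2). Only the following statement will be used later.

\begin{lem}\label{boolean}
Let $d\ge4$ and $G\equiv_dH$, and let $(x_v)_{v\in V(G)}$ be the rows of the adjacency matrix of $G$. Then there are vectors $y_w\in\{0,1\}^{V(G)}$, for $w\in V(H)$, and a symmetric bilinear form $\beta$ on $\R^{V(G)}$, such that $(x_v)$ represents $G$, $(y_w)$ represents $H$, and the two families agree to order $d$.
\end{lem}

We derive it from a version with real vectors.

\begin{lem}\label{real}
For every $d\ge2$, the conclusion of Lemma~\ref{boolean} holds if we only ask that $y_w\in\R^{V(G)}$.
\end{lem}

\noindent Lemma~\ref{real} is close to earlier work. Invariant theory was applied to $\equiv_d$ by Cai and Young \cite{caiyoung}, with the general linear group in place of $O(r)$, and Maehara \cite{maehara} gave a concrete algebraic description for $d=3$. For tensor networks under the real orthogonal group, see also \cite{young}.

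\begin{proof}[Proof of Lemma~\ref{boolean}, assuming Lemma~\ref{real}]
For $u\in V(G)$, the polynomial $p(z)=z_u^2(1-z_u)^2$ has degree $4\le d$ and vanishes at every $x_v$. Hence $\sum_wp(y_w)=0$. All terms are nonnegative, so the $u$-coordinate of each $y_w$ is $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{real}]
Let $A,B$ be the adjacency matrices of $G,H$. Counting homomorphisms from a vertex, an edge and the cycles shows that $\tr A^k=\tr B^k$ for $k=0$, $k=2$ and $k\ge3$ respectively. Both traces vanish for $k=1$. So $A$ and $B$ have the same size and spectrum.

Let $\Lambda$ be the $r\times r$ diagonal matrix of their nonzero eigenvalues, and write
\[A=U\Lambda U^{\top},\qquad B=W\Lambda W^{\top},\]
where $U$ and $W$ each have $r$ orthonormal columns. Let $a_v,b_w\in\R^r$ be the rows of $U$ and $W$, regarded as column vectors. For $1\le j\le d$, define the symmetric tensors
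\[T_j=\sum_{v\in V(G)}a_v^{\otimes j},\qquad T_j'=\sum_{w\in V(H)}b_w^{\otimes j}.\]
We claim that the lists $(\Lambda,T_1,\dots,T_d)$ and $(\Lambda,T_1',\dots,T_d')$ have the same complete contractions.

Describe a contraction by a multigraph, with a node for each factor and an edge for each pair of indices. Loops are allowed and count twice towards the degree. A component containing only copies of $\Lambda$ contributes the trace of a power of $\Lambda$, which is the same for both lists, so we discard it. In the other components, suppress the copies of $\Lambda$. What remains is a multigraph $M$ of maximum degree at most $d$, in which each edge $e$ records the number $k_e\ge0$ of copies of $\Lambda$ suppressed along it. On the first list, the value of the contraction is
\begin{equation}\label{contraction}
\sum_{\phi:V(M)\to V(G)}\ \prod_{e=st\in E(M)}\big(U\Lambda^{k_e}U^{\top}\big)_{\phi(s),\phi(t)}.
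\end{equation}

For each $k\ge0$, interpolation gives a polynomial $p_k(\xi)$ which is divisible by $\xi^3$ and satisfies $p_k(\lambda)=\lambda^k$ for all nonzero eigenvalues $\lambda$. Then
\[U\Lambda^kU^\top=p_k(A),\qquad W\Lambda^kW^\top=p_k(B).\]
Substitute this into \eqref{contraction} and expand. An entry of $A^m$ counts walks of length $m$, so we obtain a linear combination of numbers $\hom(F,G)$, where $F$ arises from $M$ by replacing each edge with a path of length at least three. Every such $F$ is a simple graph of maximum degree at most $d$. The second list gives the same linear combination of the numbers $\hom(F,H)$. This proves the claim.

By Proposition~\ref{weyl}, there is $Q\in O(r)$ such that $Q\Lambda Q^\top=\Lambda$ and $\sum_w(Qb_w)^{\otimes j}=T_j$ for $1\le j\le d$. As $|V(G)|=|V(H)|$, the families $(a_v)$ and $(Qb_w)$ agree to order $d$. So do their images under the linear map $U\Lambda$, which are
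\[x_v=U\Lambda a_v\qquad\text{and}\qquad y_w:=U\Lambda Qb_w.\]
Finally, let $\beta(z,z')=z^\top U\Lambda^{-1}U^\top z'$. Then
\[\beta(x_u,x_v)=a_u^\top\Lambda a_v=A_{uv},\qquad \beta(y_w,y_{w'})=b_w^\top Q^\top\Lambda Qb_{w'}=B_{ww'},\]
as required.
\end{proof}

\section{Determining graphs}\label{determining}

We first describe the smallest trades. Take a base point $c\in\{0,1\}^N$ and pairwise disjoint nonempty sets $B_1,\dots,B_k\subset N$, where $k\ge1$. For $\ep\in\{0,1\}^k$, let $c_\ep$ be obtained from $c$ by flipping all coordinates in those $B_i$ with $\ep_i=1$. The weighting which has value $(-1)^{\ep_1+\dots+\ep_k}$ at $c_\ep$, and is zero elsewhere, is called a \emph{$k$-cube} with \emph{blocks} $B_1,\dots,B_k$.

The next three lemmas are proved in Section~\ref{trades}.

\begin{lem}\label{small}
Let $d\ge0$. Every integral $d$-trade $\mu$ with $\|\mu\|<3\cdot2^d$ is a $(d+1)$-cube.
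\end{lem}

\begin{lem}\label{rank}
Let $d\ge2$, let $\mu$ be a $d$-trade, and put $P=\supp^+\mu$. Then the linear span of $P$ has dimension at most $|P|-(2^d-d-2)$.
\end{lem}

\begin{lem}\label{parity}
Let $d\ge0$ and let $\mu$ be a $d$-trade on $\{0,1\}^N$. There is $S\subset N$ of size $d+1$ such that the restrictions to $S$ of the points of $\supp^+\mu$ include all vectors with an even number of ones, or all vectors with an odd number of ones.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{structure}(a)--(c), assuming Lemmas~\ref{small}--\ref{parity}]
Let $G$ have $n$ vertices, and choose $H\not\cong G$ with $G\equiv_dH$. Take $(x_v)$, $(y_w)$ and $\beta$ from Lemma~\ref{boolean}, and define a weighting on $\{0,1\}^{V(G)}$ by
\[\mu(z)=|\{v:x_v=z\}|-|\{w:y_w=z\}|.\]
If $\mu$ were zero, then matching equal vectors would give an isomorphism from $G$ to $H$, since $\beta$ computes adjacency in both graphs. So $\mu$ is an integral $d$-trade. Every point of $P=\supp^+\mu$ is a row of the adjacency matrix $A$ of $G$.

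For (c), apply Lemma~\ref{parity}, and note that the restriction of $x_v$ to $S$ is the indicator vector of $N(v)\cap S$. Fix $s\in S$. Every subset of $S\setminus\{s\}$ can be given either parity by adding or omitting $s$, so it is a trace on $S\setminus\{s\}$. Thus the VC-dimension is at least $d$. Also, $s$ belongs to $2^{d-1}$ subsets of $S$ of each parity, so it has at least $2^{d-1}$ neighbors.

For (b), Lemma~\ref{rank} bounds the rank of the rows in $P$. The other $n-|P|$ rows raise the rank by at most $n-|P|$. Hence $A$ has rank at most $n-(2^d-d-2)$.

For (a), suppose that $n\le2^d+d$. Then $\|\mu\|\le2n<3\cdot2^d$, so $\mu$ is a $(d+1)$-cube by Lemma~\ref{small}. Its points can be written as
\[c_\ep=c+\sum_{i=1}^{d+1}\ep_iu_i,\]
where $u_i\in\{0,\pm1\}^{V(G)}$ is supported on the $i$-th block. By the definition of $\mu$, there is a multiset $C$ of $n-2^d\le d$ vectors such that $(x_v)$ consists of $C$ and the $c_\ep$ with $\sum_i\ep_i$ even, while $(y_w)$ consists of $C$ and the $c_\ep$ with $\sum_i\ep_i$ odd.

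Neither graph has loops, so $\beta(c_\ep,c_\ep)=0$ for all $\ep$. Taking $\ep$ with zero, one and two nonzero entries in turn gives
\[\beta(c,c)=0,\qquad\beta(u_i,u_i)=-2\beta(c,u_i),\qquad\beta(u_i,u_j)=0\quad(i\ne j).\]
Consequently, for all $\ep,\delta\in\{0,1\}^{d+1}$,
\begin{equation}\label{cubeform}
\beta(c_\ep,c_\delta)=\sum_i\beta(c,u_i)(\ep_i+\delta_i-2\ep_i\delta_i)=\sum_{i:\,\ep_i\ne\delta_i}\beta(c,u_i).
\end{equation}

Now let $z\in C$. Since $z$ occurs in both families, the number
\[\beta(z,c_\ep)=\beta(z,c)+\sum_i\ep_i\beta(z,u_i)\]
is $0$ or $1$ for every $\ep$. So the coefficients $\beta(z,u_i)$ are integers whose absolute values sum to at most $1$, and at most one of them is nonzero. As $|C|\le d$, there is an index $j$ with $\beta(z,u_j)=0$ for all $z\in C$.

Consider the bijection from $(x_v)$ to $(y_w)$ which fixes the members of $C$, and which flips $\ep_j$ in each of the remaining members $c_\ep$. It preserves $\beta$, by \eqref{cubeform} and the choice of $j$. Thus $G\cong H$, a contradiction.
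\end{proof}

\subsection{Sharpness}\label{sharp}

For completeness we check the examples. Let $d\ge3$, and let $I,G_0,G_1$ be as in Section~\ref{intro}. Give $\R^I\oplus\R^I$ the form
\[\beta\big((a,b),(a',b')\big)=a\cdot b'+a'\cdot b.\]
Represent an element $i\in I$ by $(1_{\{i\}},0)$, and a subset $T$ by $(0,1_T)$, where $1_T$ denotes the indicator vector. A monomial $p$ of degree at most $d$ omits one of the $d+1$ variables, so $\sum_T(-1)^{|T|}p(1_T)=0$. Hence the two families agree to order $d$, and $G_0\equiv_dG_1$ by Remark~\ref{easy}. The graphs are not isomorphic, since only $G_0$ has an isolated vertex.

The graph $G_0$ has $2^d+d+1$ vertices and maximum degree $2^{d-1}$. It has fewer than $2^{d+1}$ vertices, so its VC-dimension is at most $d$. This shows that the bounds in (a) and (c) are attained.

For (b), enlarge $I$ by one new element and put that element into every subset used in $G_0$ and $G_1$. The same computation shows that the resulting graphs satisfy $G_0^+\equiv_dG_1^+$. Only $G_0^+$ has a vertex of degree one, so they are not isomorphic. The indicator vectors of the empty set and of the pairs affinely span $\R^{d+1}$, so the biadjacency matrix of $G_0^+$ has rank $d+2$. The nullity of $G_0^+$ is therefore
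\[(2^d+d+2)-2(d+2)=2^d-d-2.\]
This completes the proof of Theorem~\ref{structure}.

\begin{proof}[Proof of Theorem~\ref{main}]
If $12\le n\le2^d+d$, then $d\ge4$, and Theorem~\ref{structure}(a) shows that every $n$-vertex graph is $d$-determined.

If $n>2^d+d$, take the pair $G_0,G_1$ for the parameter $\max\{d,3\}$. These graphs have at most $n$ vertices, because $n\ge12$. Add isolated vertices to both, represented by zero vectors, until they have exactly $n$. The new graphs are related by $\equiv_d$ and have different numbers of isolated vertices.
\end{proof}

\subsection{Planar graphs}

\begin{proof}[Proof of Corollary~\ref{planar}]
For $d=3$, the graph $G_1$ is the three-dimensional cube with four pendant vertices attached. It is planar and not $3$-determined.

Suppose that a planar graph $G$ is not $4$-determined, and let $S$ be the set of five vertices from Theorem~\ref{structure}(c). Let $X$ be the set of vertices outside $S$ with at least three neighbors in $S$. The bipartite graph between $S$ and $X$ is planar, so it has at most $2(5+|X|)-4$ edges. That is,
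\begin{equation}\label{euler}
\sum_{v\in X}\big(|N(v)\cap S|-2\big)\le6.
\end{equation}

Suppose that all odd subsets of $S$ are traces. The set $S$ itself must be the trace of a vertex outside $S$, and so must at least five of the ten triples. The sum in \eqref{euler} is then at least $3+5$, which is impossible.

So all even subsets are traces. By \eqref{euler}, at most three of the five subsets of size four are traces of vertices outside $S$. Hence two vertices $s,s'\in S$ are each adjacent to all other vertices of $S$. The trace of any vertex of $S$ now contains $s$ or $s'$, while a non-adjacent pair in $S$ contains neither. Each non-adjacent pair is therefore the trace of a vertex outside $S$, and different pairs come from different vertices. This gives a subdivision of $K_5$ in $G$, a contradiction.
\end{proof}

\section{Trades in the Boolean cube}\label{trades}

Lemma~\ref{parity} is an argument of Frankl and Pach \cite{franklpach}. For trades between families of sets of equal size, Lemma~\ref{small} goes back to Hwang \cite{hwang} and to Mahmoodian and Soltankhah \cite{ms}. We prove all three lemmas in the form in which we used them.

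\begin{proof}[Proof of Lemma~\ref{parity}]
Since $\mu\ne0$, there is a set $R\subset N$ with $\mu[z^R]\ne0$. Choose $R$ minimal under inclusion, and note that $|R|\ge d+1$. For $T\subset R$, the total weight of the points which restrict to $1_T$ on $R$ is
\[\mu\Big[z^T\prod_{i\in R\setminus T}(1-z_i)\Big]=(-1)^{|R\setminus T|}\mu[z^R],\]
by the minimality of $R$. This is positive for all $T$ in one parity class, so each of these vectors $1_T$ is the restriction of a point of $\supp^+\mu$.

If $|R|=d+1$, take $S=R$. Otherwise let $S$ be any subset of $R$ of size $d+1$. Every vector in $\{0,1\}^S$ then occurs, since it extends to a vector of either parity on $R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{small}]
We induct on $|N|$, for all $d$ at once. If $d=0$, then $\mu$ has value $1$ at one point, $-1$ at another, and $0$ elsewhere, so it is a $1$-cube.

Let $d\ge1$. Split $\mu$ along a coordinate $i$, and regard $\mu_0,\mu_1$ as integral $(d-1)$-trades on $\{0,1\}^{N\setminus\{i\}}$. Replacing $z_i$ by $1-z_i$ preserves trades and cubes, so we may assume that $\|\mu_0\|<3\cdot2^{d-1}$. By induction, $\mu_0$ is a $d$-cube.

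Put $\nu=\mu_0+\mu_1$. If $\nu=0$, then $\mu$ is the cube whose blocks are those of $\mu_0$ together with $\{i\}$. Otherwise $\nu$ is an integral $d$-trade with $\|\nu\|\le\|\mu\|$, so it is a $(d+1)$-cube by induction. In this case let
\[Z=\{z:\mu_0(z)=\nu(z)\ne0\}.\]
We have $\|\mu_1\|=\|\nu-\mu_0\|=2^{d+1}+2^d-2|Z|$, and so
\[3\cdot2^d>\|\mu\|=2^{d+2}-2|Z|.\]
Thus $|Z|>2^{d-1}$.

The support of a cube is an affine subspace over $\F_2$, and on it the cube has the form $(-1)^f$ for an affine function $f$. Hence $Z$ is an affine subspace of $\supp\mu_0$. It contains more than half of the $2^d$ points of $\supp\mu_0$, so it contains all of them. In other words, $\mu_0$ is a restriction of $\nu$. Any point of weight $1$ can serve as the base point of a cube, so we may give $\mu_0$ and $\nu$ the same base point.

Each block of $\mu_0$ is now a union of blocks of $\nu$. It is a union of an odd number of them, because flipping it reverses the sign. There are $d$ disjoint such unions and only $d+1$ blocks of $\nu$, so each union is a single block. Let $B_j$ be the block of $\nu$ which is not used. Then $\mu_0$ and $\mu_1$ are the restrictions of $\nu$ to $\ep_j=0$ and $\ep_j=1$. Therefore $\mu$ is the cube obtained from $\nu$ by adding $i$ to $B_j$.
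\end{proof}

\begin{proof}[Proof of Lemma~\ref{rank}]
For a nonempty finite set $P\subset\R^N$, let $L(P)$ be the span of the differences of its points, and put
\[e(P)=|P|-1-\dim L(P).\]
This is the dimension of the space of affine dependencies among the points of $P$. So it is nonnegative, and it does not decrease when points are added. The linear span of $P$ has dimension at most $\dim L(P)+1=|P|-e(P)$. It therefore suffices to prove that
\[e(\supp^+\mu)\ge2^d-d-2.\]

We induct on $d$, and for fixed $d$ on $|\supp\mu|$. For $d=2$ the right-hand side is zero. Let $d\ge3$, and split $\mu=\mu_0+\mu_1$, this time keeping both parts as weightings on $\{0,1\}^N$. For $b\in\{0,1\}$ write $P_b=\supp^+\mu_b$ and $L_b=L(P_b)$. The sets $P_0,P_1$ are nonempty and partition $P=\supp^+\mu$.

If $\mu_0$ is a $d$-trade, then $e(P)\ge e(P_0)$ and we are done by induction. So we may fix a set $R$ of size $d$ with $\mu_0[z^R]\ne0$. We shall show that
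\begin{equation}\label{overlap}
\dim(L_0\cap L_1)\ge d.
\end{equation}

Let $K$ be the space of linear forms $f$ on $\R^N$ such that $\mu_0[fg]=0$ for all polynomials $g$ of degree at most $d-1$. Since $\mu_0[fg]=-\mu_1[fg]$, using $\mu_1$ in this definition gives the same space.

Suppose that a linear form $f$ vanishes on $L_b$, so that it takes a constant value $\alpha$ on $P_b$. As $\mu_b$ is a $2$-trade, $\mu_b[(f-\alpha)^2]=0$. Only points of negative weight can contribute to this sum, so $f=\alpha$ on all of $\supp\mu_b$. Then $\mu_b[fg]=\alpha\mu_b[g]=0$ whenever $\deg g\le d-1$, which means that $f\in K$. Writing $\perp$ for the annihilator, we conclude that
\[K\supset L_0^\perp+L_1^\perp=(L_0\cap L_1)^\perp.\]

On the other hand, let $f=\sum_{i\in R}\alpha_iz_i$. For $j\in R$ we have
\[\mu_0\big[fz^{R\setminus\{j\}}\big]=\alpha_j\,\mu_0[z^R],\]
because $z_i^2=z_i$ reduces all other terms to degree $d-1$. So $f\in K$ only if $f=0$. Thus $K$ has codimension at least $d$, and \eqref{overlap} follows.

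Finally, $L(P)$ is spanned by $L_0$, $L_1$ and one further vector. By \eqref{overlap},
\[\dim L(P)\le\dim L_0+\dim L_1-d+1.\]
Applying the induction hypothesis to the $(d-1)$-trades $\mu_0$ and $\mu_1$, we obtain
\[e(P)\ge e(P_0)+e(P_1)+d\ge2(2^{d-1}-d-1)+d=2^d-d-2.\qedhere\]
\end{proof}

\appendix
\section{Counting from planar graphs}\label{app}

Man\v{c}inska and Roberson \cite{mr} proved that two graphs have the same homomorphism counts from all planar graphs if and only if they are quantum isomorphic. The graphs $F$ used in Section~\ref{moments} need not be planar, so this relation needs a separate argument.

We split vertices using a \emph{contractor} in the sense of Lov\'asz and Szegedy \cite{ls}, an approach to bounded degree noted by Dvo\v{r}\'ak \cite{dvorak}. The additional observation is that Remark~\ref{split} keeps its degrees logarithmic.

\begin{prp}\label{quantum}
Let $G,H$ be graphs on $n\ge1$ vertices, and let $j=\lfloor\log_2(n+1)\rfloor$. If $\hom(F,G)=\hom(F,H)$ for every planar $F$ of maximum degree at most $2j+1$, then the same holds for every planar $F$.
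\end{prp}

\noindent The degree is best possible up to a factor of $2+o(1)$. Indeed, the pairs used for Theorem~\ref{main} have different degree sequences, so they are distinguished by a star.

\begin{proof}
Let $x_v$ be the rows of the adjacency matrix $A$ of $G$. We first check that the tensors $x^{\otimes j}$ are linearly independent, as $x$ runs over the distinct nonzero rows. Given a nontrivial relation $\sum_x\alpha_xx^{\otimes j}=0$, assign weight $\alpha_x$ to $x$ and weight $-\sum_x\alpha_x$ to the zero vector. The entries of the relation show that this weighting annihilates $z^R$ for $1\le|R|\le j$, and its total weight is zero. It is thus a $j$-trade supported on at most $n+1<2^{j+1}$ points, contrary to Remark~\ref{split}.

Let $M_G$ be the Gram matrix of the tensors $x_v^{\otimes j}$, so that
\[(M_G)_{uv}=|N(u)\cap N(v)|^j.\]
Call two vertices twins if their rows are equal. By the previous paragraph, the column space of $M_G$ consists of all functions on $V(G)$ which are constant on twin classes and vanish at isolated vertices. Let $\Pi_G$ be the orthogonal projection onto this space. Its $(u,v)$ entry is $1/t$ if $u,v$ lie in a class of $t$ non-isolated twins, and is zero otherwise. Define $M_H$ and $\Pi_H$ likewise. Choose a polynomial $q$ with $q(0)=0$ which equals $1$ at all nonzero eigenvalues of $M_G$ and $M_H$. Then $\Pi_G=q(M_G)$ and $\Pi_H=q(M_H)$.

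Let $F$ be a plane graph. We may assume that it has no isolated vertices. Replace each vertex $s$ of degree $k$ by a path $s_1\dots s_k$, whose edges we call links, and attach the $k$ old edges at $s$ to $s_1,\dots,s_k$ in their cyclic order. The resulting graph $F'$ is planar, and
\[\hom(F,G)=\sum_{\phi:V(F')\to V(G)}\ \prod_{\text{old edges }ab}A_{\phi(a),\phi(b)}\prod_{\text{links }ab}(\Pi_G)_{\phi(a),\phi(b)}.\]
To see this, fix $\phi(s_1)$ for every $s$. If one of these images is isolated, the contribution is zero. Otherwise the links average the remaining $\phi(s_i)$ over the twins of $\phi(s_1)$, which does not affect the factors of $A$.

Now substitute $\Pi_G=q(M_G)$ and expand. The entry $(M_G)_{uv}$ counts the homomorphisms from $K_{2,j}$ which send the two vertices of its first part to $u$ and $v$. So $\hom(F,G)$ is a linear combination of numbers $\hom(F'',G)$, where $F''$ is obtained from $F'$ by replacing every link with one or more copies of $K_{2,j}$ joined in series. Each $F''$ is simple and planar, with maximum degree at most $2j+1$. The same linear combination computes $\hom(F,H)$, and the result follows.
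\end{proof}

\begin{thebibliography}{99}

\bibitem{caiyoung} J.-Y. Cai and B. Young, \emph{Vanishing signatures, orbit closure, and the converse of the Holant theorem}, arXiv:2509.10991 (2025).

\bibitem{dgr} H. Dell, M. Grohe and G. Rattan, \emph{Lov\'asz meets Weisfeiler and Leman}, Proceedings of ICALP 2018.

\bibitem{dvorak} Z. Dvo\v{r}\'ak, \emph{On recognizing graphs by numbers of homomorphisms}, J. Graph Theory \textbf{64} (2010), 330--342.

\bibitem{franklpach} P. Frankl and J. Pach, \emph{On the number of sets in a null $t$-design}, European J. Combin. \textbf{4} (1983), 21--23.

\bibitem{hwang} H. L. Hwang, \emph{On the structure of $(v,k,t)$ trades}, J. Statist. Plann. Inference \textbf{13} (1986), 179--191.

\bibitem{lovasz} L. Lov\'asz, \emph{Operations with structures}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 321--328.

\bibitem{ls} L. Lov\'asz and B. Szegedy, \emph{Contractors and connectors of graph algebras}, J. Graph Theory \textbf{60} (2009), 11--30.

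\bibitem{maehara} T. Maehara, \emph{Distinguishing graphs with simple spectrum by homomorphism counts}, arXiv:2610.09042 (2026).

\bibitem{ms} E. S. Mahmoodian and N. Soltankhah, \emph{On the existence of $(v,k,t)$ trades}, Australas. J. Combin. \textbf{6} (1992), 279--291.

\bibitem{mr} L. Man\v{c}inska and D. E. Roberson, \emph{Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs}, Proceedings of FOCS 2020, 661--672.

\bibitem{roberson} D. E. Roberson, \emph{Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree}, arXiv:2206.10321 (2022).

\bibitem{weyl} H. Weyl, \emph{The Classical Groups: Their Invariants and Representations}, Princeton University Press, 1939.

\bibitem{young} B. Young, \emph{The converse of the real orthogonal Holant theorem}, Proceedings of ICALP 2025.

\end{thebibliography}

\end{document}
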